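\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}

\title[Hajnal's conjecture]{The independence of Hajnal's conjecture $2^{<\aleph_\omega}\rightarrow(\aleph_\omega,4)^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\wk}{2^{<\aleph_\omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{property}{Property}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

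\begin{abstract}
Suppose that the powers $2^{\aleph_n}$ eventually exceed $\aleph_\omega$ and are not eventually constant. Shelah proved that then $\wk\rightarrow(\aleph_\omega)^2_2$, and in 1975 he recorded Hajnal's conjecture that $\wk\rightarrow(\aleph_\omega,4)^3$.

We prove that the conjecture is independent of ZFC. The relation fails in every Easton model of the hypothesis (cf. theorem \ref{negative}), and it holds in another model with the same values of the powers $2^{\aleph_n}$ as one of these (cf. theorem \ref{positive}). No large cardinals are used. The counterexample comes from a second first-difference function on $\wk$, with values in $\omega_{\omega+1}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the cardinal $\wk=\sum_n 2^{\aleph_n}$ under the following hypothesis.
\begin{enumerate}
\item[(H)] The powers $2^{\aleph_n}$ are eventually greater than $\aleph_\omega$ and are not eventually constant.
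\end{enumerate}
Answering a question from the list of Erd\H{o}s and Hajnal \cite{EH}, Shelah \cite{Sh40} proved that (H) implies $\wk\rightarrow(\aleph_\omega)^2_2$. His paper also records the problem that we settle.

\begin{conjecture}[Hajnal]
If (H) holds, then $\wk\rightarrow(\aleph_\omega,4)^3$.
\end{conjecture}

The neighboring relations are decided in ZFC. The relation fails when (H) fails, it fails when $4$ is replaced by $5$, and it holds when $\wk$ is replaced by its successor. See \cite{Sh40}, \cite{EHMR} and \cite{HL} for these facts and for background. We know of no earlier model of (H) in which the relation has been decided either way.

\begin{theorem}\label{main}
Assume GCH. There are two cofinality-preserving forcing extensions, both satisfying
\[2^{\aleph_0}=\aleph_1\quad\text{and}\quad 2^{\aleph_{2n+1}}=2^{\aleph_{2n+2}}=\aleph_{\omega+6n+2}\text{ for all }n,\]
such that $\wk\rightarrow(\aleph_\omega,4)^3$ is false in the first and true in the second. Thus Hajnal's conjecture is independent of ZFC.
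\end{theorem}

The negative half shares a tool with work of Souldatos \cite{Souldatos}. To characterize a powerset by a Scott sentence, he imitates it by a complete graph whose edges are colored from a linear order, subject to the law of the classical first-difference function (property \ref{law} below). He analyzes such graphs by following nested classes of vertices and counting branches. We equip $\wk$ with a first-difference function into $\omega_{\omega+1}$. Counting branches shows that large sets contain long combs. Since the colors are well-ordered, among infinitely many combs a later one reaches at least as high as an earlier one. Its edges can then tell the points of the earlier comb apart, and this destroys homogeneity.

The positive half needs a model in which the powers are large, while every new set of size $\aleph_{2n+2}$ contains an old set of size $\aleph_{2n}$. We build it in section \ref{forcing}. The device of splitting an extension into a highly closed part and a small part is taken from Shelah \cite{Sh276}, Fuchino, Shelah and Soukup \cite{FSS}, and Shelah and Stanley \cite{ShSt}, who use it at many cardinals at once to force polarized relations. In our forcing the restrictions on growth are ideals carried by the conditions, and we prove all that we need about it.

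\subsection*{Basic Definitions}

\begin{definition}
If $d:[A]^3\rightarrow 2$, then $H\subset A$ is \emph{$e$-homogeneous} when $d$ has the constant value $e$ on $[H]^3$. The relation $\lambda\rightarrow(\kappa,n)^3$ says that every $d:[\lambda]^3\rightarrow 2$ has a $0$-homogeneous set of size $\kappa$ or a $1$-homogeneous set of size $n$.
\end{definition}

Suppose that $A$ is well-ordered and that $g_x$, $x\in A$, are distinct functions from an ordinal to $2$. Let $f(x,y)$ be the least place where $g_x$ and $g_y$ differ.

\begin{property}\label{law}
For distinct $x,y,z$, two of the values $f(x,y)$, $f(x,z)$, $f(y,z)$ coincide, and the remaining one exceeds them.
\end{property}

\begin{definition}
A \emph{comb} of length $\sigma$ is an increasing sequence $\langle y_\xi:\xi<\sigma\rangle$ in $A$ for which there are strictly increasing ordinals $\zeta_\xi$, its \emph{levels}, with $f(y_\xi,y_\eta)=\zeta_\xi$ whenever $\xi<\eta$.
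\end{definition}

The forcing $\Add(\kappa,\mu)$ consists of the partial functions from $\mu$ to $2$ of size $<\kappa$. Stronger conditions are smaller.

\section{Forcing Construction}\label{forcing}

In this section $V$ satisfies GCH. Put
\[\sigma_n=\aleph_{2n},\qquad \chi_n=\aleph_{\omega+6n+2}.\]
Fix disjoint sets $X_n$ with $|X_n|=\chi_n$. Let $X$ be their union, $X_{<n}=\bigcup_{m<n}X_m$ and $X_{\ge n}=X\setminus X_{<n}$. Each element of $X_n$ will receive a generic subset of $\sigma_n^+$.

\begin{definition}
For $n\ge1$, an \emph{$n$-base} is a family of at most $\aleph_\omega$ subsets of $X_{<n}$, each of size $\le\sigma_n$, such that no point lies in more than $\sigma_n$ of them. A \emph{condition} $p\in\PP$ consists of
\begin{enumerate}
\item for each $n$ and $\xi\in X_n$, a binary sequence $p(\xi)$ of length $<\sigma_n^+$, where at most $\aleph_\omega$ of these sequences are non-empty, and
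\item for each $n\ge1$, a $\sigma$-ideal $I^p_n$ generated by an $n$-base.
\end{enumerate}
The \emph{$n$-part} of $p$ on $S\subset X$ consists of the sequences $p(\xi)$, $\xi\in S\cap X_{<n}$, and the ideals $I_m^p\cap\mathcal P(S)$, $1\le m<n$. We put $q\le p$ if $q(\xi)\supset p(\xi)$ for all $\xi$, $I^q_n\supset I^p_n$ for all $n$, and
\begin{enumerate}
\item[$(*)$] for all $n\ge 1$ and $K\in I^p_n$ there is $C\subset K$ of size $\le\sigma_{n-1}$ such that $p$ and $q$ have the same $n$-part on $K\setminus C$.
\end{enumerate}
\end{definition}

The relation $\le$ is transitive. If two conditions have the same $n$-part on each of countably many sets, then they have the same $n$-part on the union. So it is enough to check $(*)$ for generators of $I^p_n$.

The support $\supp(p)$ consists of the points which have a non-empty sequence or lie in a member of some $I_n^p$. It has size $\le\aleph_\omega$. We obtain $p\res S$ by restricting the sequences and the ideals to $S$, and $\PP\res S$ is the set of conditions with support in $S$. The \emph{union} of a family of conditions is formed by taking the union of the sequences at each point, and the $\sigma$-ideals generated by the unions of the ideals.

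\begin{lemma}\label{basic}
\begin{enumerate}
\item If $X$ is partitioned into countably many sets $S_i$, then restriction is an isomorphism of $\PP$ onto the full product of the $\PP\res S_i$.
\item The union of at most $\aleph_\omega$ conditions with disjoint supports is a condition extending all of them.
\item Decreasing sequences of length $\le\sigma_n$ in $\PP\res X_{\ge n}$ have lower bounds. In particular, $\PP$ is countably closed.
\item $|\PP\res S|\le|S|^{\aleph_\omega}$ for infinite $S$, and $\PP$ is $\aleph_{\omega+2}$-c.c.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because the ideals are $\sigma$-ideals. In (2) the union of the bases is a base, and the union agrees with each given condition on its support. For (3), take the union. Only the ideals $I_m$ with $m>n$ are non-trivial. For these, a union of $\sigma_n$ many $m$-bases is an $m$-base, and a union of $\sigma_n$ exceptional sets in $(*)$ has size $\le\sigma_{m-1}$. The bound in (4) is clear. By (1), two conditions are compatible if they have the same restriction to the intersection of their supports, so the $\Delta$-system lemma gives the chain condition.
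\end{proof}

\begin{definition}
Fix $N\ge1$ and let $K\in I^p_N$. An extension of $p$ is \emph{$K$-local} if it differs from $p$ only in its $N$-part on $K$. It is \emph{$K$-pure} if it has the same $N$-part on $K$ as $p$. For a $K$-pure $r$ and a $K$-local $s$, let $r[s]$ be the result of replacing the $N$-part of $r$ on $K$ by that of $s$.
\end{definition}

\begin{lemma}\label{product}
The map $(r,s)\mapsto r[s]$ is an isomorphism from the product of the $K$-pure and the $K$-local extensions of $p$ onto the set of all extensions of $p$. There are at most $\sigma_N$ many $K$-local extensions.
\end{lemma}
\begin{proof}
An extension of $p$ changes the $N$-part on $K$ only on a set $C$ of size $\le\sigma_{N-1}$. So this change never matters for $(*)$ when $n\ge N$. When $n<N$, split a member $K'$ of the $n$-th ideal into $K'\cap K$ and $K'\setminus K$. Clause $(*)$ for the first piece refers only to the $N$-part on $K$, and for the second piece only to the rest of the condition. This proves the first assertion.

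There are at most $\sigma_N$ choices of $C$. On $C$, each $I_n$ with $n<N$ has at most $\sigma_{N-1}$ generators. So there are at most $2^{\sigma_{N-1}}=\sigma_{N-1}^+$ possible $N$-parts on $C$.
\end{proof}

Call a set \emph{closed} under a base if it includes every member of the base that it meets.

\begin{lemma}\label{caliber}
Let $K\in I^p_N$ and let $s_\alpha$, $\alpha<\sigma_N$, be $K$-local extensions of $p$. There is $A\subset\sigma_N$ of size $\sigma_N$ such that any $\sigma_{N-1}$ of the conditions $s_\alpha$, $\alpha\in A$, have a common extension.
\end{lemma}
\begin{proof}
Fix bases $\B_n$ for $I^p_n$, $n<N$. Choose $C_\alpha$ of size $\le\sigma_{N-1}$, closed under these bases, such that $s_\alpha$ and $p$ have the same $N$-part outside $C_\alpha$. Since $\sigma_N=\sigma_{N-1}^{++}$, there is $A$ of size $\sigma_N$ on which the $C_\alpha$ form a $\Delta$-system with a root $R$, and the $s_\alpha$ have the same $N$-part on $R$.

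Let $t$ be the union of $\sigma_{N-1}$ of these conditions. For $n<N$ we get a base for $I^t_n$ from $\B_n$, one base on $R$, and one base on each $C_\alpha\setminus R$. So $t$ is a condition, and its $N$-part on $C_\alpha$ is that of $s_\alpha$.

We check $(*)$ for $t\le s_\alpha$. If $n\ge N$, it holds because only $\sigma_{N-1}$ points are changed. If $n<N$, then $I_n^{s_\alpha}$ is generated by subsets of $C_\alpha$, where nothing changes, and by sets $B\in\B_n$ disjoint from $C_\alpha$. Either nothing changes on such a $B$, or $B\subset C_\beta$ for one of the chosen $\beta$. In the latter case $t$ agrees with $s_\beta$ on $B$ and $s_\alpha$ agrees with $p$ on $B$, and we use $s_\beta\le p$.
\end{proof}

The next lemma is the main point of the construction.

\begin{lemma}\label{reduction}
Let $N\ge1$, $p\in\PP$, and let $D_\alpha$, $\alpha<\sigma_N$, be open dense sets. There are $q\le p$ and $K\in I_N^q$ such that, for each $\alpha$, the $K$-local extensions of $q$ that lie in $D_\alpha$ are predense below $q$.
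\end{lemma}
\begin{proof}
For $i\le\sigma_N$ we construct
\begin{itemize}
\item decreasing conditions $q_i$, with $q_0=p$,
\item sets $K^i_m\in I^{q_i}_m$ for $m\ge N$, contained in $X_{<N}$ and increasing in both $i$ and $m$, with $K^0_m=\emptyset$, and
\item bases $\B^i_n$ for $I_n^{q_i}$, $1\le n\le N$, increasing in $i$.
\end{itemize}
Let $\rho_i(\xi)$ be the least $m\ge N$ with $\xi\in K^i_m$, or $\omega$ if there is none. Put $T_i=\{\xi:\rho_{i+1}(\xi)<\rho_i(\xi)\}$. Every point lies in only finitely many $T_i$. We require:
\begin{enumerate}[(a)]
\item $\rho_i$ is constant on each member of $\B^i_n$, for $n\le N$.
\item $q_i$ and $q_{i+1}$ have the same $N$-part on $X\setminus T_i$. For $n<N$, every member of $\B_n^{i+1}\setminus\B^i_n$ is a subset of $T_i$.
\item For limit $i$, the set $K^i_m$ is $\bigcup_{j<i}K^j_m$, and $q_i$ is the union of the $q_j$ with each $K^i_m$ added to the $m$-th ideal. The bases are the unions of the earlier ones, with $K^i_N$ added to $\B^i_N$.
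\end{enumerate}

\emph{Successor steps.} We show that $q_{i+1}$ can be chosen below any given $K^i_N$-pure $r\le q_i$. Fix bases $\B^r_n$ for $I^r_n$, $n\le N$. For $m>N$, let $C_m\subset K^i_m$ witness $(*)$ for $r\le q_i$. Choose increasing sets $K_m^{i+1}\subset X_{<N}$, $m\ge N$, such that
\[K^i_m\cup C_{m+1}\subset K_m^{i+1},\qquad |K_m^{i+1}|\le\sigma_m,\qquad \supp(r)\cap X_{<N}\subset\bigcup_mK^{i+1}_m,\]
and each is closed under $\B^i_n$ and $\B^r_n$ for all $n\le N$. Obtain $q_{i+1}$ from $r$ by adding each $K_m^{i+1}$ to the $m$-th ideal. This leaves the $N$-part unchanged, and for $m>N$ it changes the $m$-part only on $K^{i+1}_{m-1}$. So $q_{i+1}\le r$.

A point outside $T_i$ lies outside $\supp(r)\cap X_{<N}$, or in $K^i_N$, or in some $K^i_m\setminus C_m$ with $m>N$. On each of these countably many sets, $r$ and $q_i$ have the same $N$-part. Hence (a) and (b) hold with
\begin{align*}
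\B_n^{i+1}&=\B^i_n\cup\{B\cap T_i:B\in\B^r_n\}\quad(n<N),\\
\B^{i+1}_N&=\B^i_N\cup\B^r_N\cup\{K^{i+1}_N\}.
\end{align*}

\emph{Limit steps.} Let $i\le\sigma_N$ be a limit and follow (c). Clause (a) is preserved. The sequences on $X_{\ge N}$ and the ideals $I_m$, $m\ge N$, are as required because $i\le\sigma_N$. By (b), the sequence at a point of $X_{<N}$ has changed only finitely often. For $n<N$, the point has been put into new members of the $n$-th base at only finitely many steps. So $q_i$ is a condition.

Fix $j<i$. We check $(*)$ for $q_i\le q_j$. If $n>N$, take the union of $K^i_{n-1}$ with the exceptional sets for $q_{j'}\le q_j$, $j<j'<i$, and intersect it with the given member of $I_n^{q_j}$. The result has size $\le\sigma_{n-1}$. If $n\le N$, let $B\in\B^j_n$. By (a), $B$ meets $T_{j'}$ for only finitely many $j'\ge j$. By (b) and (c), the $N$-part of $q_i$ on $B$ is therefore that of some $q_{j'}$ with $j\le j'<i$, and $q_{j'}\le q_j$.

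\emph{The choice of $r$.} No point of $K_N^j$ lies in $T_i$ for $i\ge j$. So $q_i$ is a $K^j_N$-pure extension of $q_j$. By lemma \ref{product} and bookkeeping, we can treat every pair $(\alpha,s)$, where $s$ is a $K^j_N$-local extension of some $q_j$, at some step $i\ge j$. At that step, extend $q_i[s]$ to a member of $D_\alpha$. Write it as $r[s']$, where $r$ is $K^i_N$-pure and $s'\le q_i[s]$ is $K^i_N$-local, and use this $r$ to define $q_{i+1}$.

Let $q=q_{\sigma_N}$ and $K=K_N^{\sigma_N}$. A $K$-local extension of $q$ changes at most $\sigma_{N-1}$ points, so it has the form $q[s]$ for some $s$ as above. If $(\alpha,s)$ was treated using $r[s']$, then $q[s']$ is $K$-local and lies below both $q[s]$ and $r[s']$. Thus $D_\alpha$ is dense among the $K$-local extensions of $q$. Lemma \ref{product} gives the conclusion.
\end{proof}

\begin{theorem}\label{model}
Let $G$ be $\PP$-generic over $V$. The following hold in $V[G]$ for all $N\ge1$.
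\begin{enumerate}
\item Cofinalities are preserved. Every subset of $V$ of size $\le\sigma_N$ is contained in a set of size $\sigma_N$ from $V$.
\item $2^{\aleph_0}=\aleph_1$ and $2^{\sigma_{N-1}^+}=2^{\sigma_N}=\chi_{N-1}$.
\item Every set $P$ of size $\sigma_N$ has a family of at most $\sigma_N$ subsets of size $\sigma_{N-1}$ such that each subset of $P$ of size $\sigma_N$ includes one of them.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $h:\sigma_N\rightarrow V$ be in $V[G]$. By lemma \ref{reduction} there are $q\in G$ and $K\in I^q_N$ such that, for each $\alpha$, the $K$-local extensions of $q$ deciding $h(\alpha)$ are predense below $q$. By lemma \ref{caliber} they allow fewer than $\sigma_N$ values for $h(\alpha)$. This gives the covering statement, and it shows that $\sigma_N$, $\sigma_N^+$ and $\aleph_{\omega+1}$ remain regular. Lemma \ref{basic} takes care of $\aleph_1$, of the larger cardinals and of $2^{\aleph_0}$.

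The local extensions agree with $q$ on $X_{\ge N}$, so $h\in V[G\res X_{<N}]$. Counting names gives $2^{\sigma_N}\le\chi_{N-1}^{\aleph_{\omega+1}}=\chi_{N-1}$. Lengthening finitely many sequences always produces an extension. So the points of $X_{N-1}$ receive distinct subsets of $\sigma_{N-1}^+$, and (2) follows.

For (3), take $P=\sigma_N$ and the family of all its subsets of size $\sigma_{N-1}$ that lie in $V$. Suppose $p$ forces that $\dot A$ is unbounded in $\sigma_N$. Lemma \ref{reduction} gives $q\le p$, $K\in I^q_N$, and for each $\alpha<\sigma_N$ a $K$-local $s_\alpha\le q$ which forces some $\beta_\alpha\ge\alpha$ into $\dot A$. By lemma \ref{caliber}, one extension of $q$ forces $\sigma_{N-1}$ distinct ordinals $\beta_\alpha$ into $\dot A$.
\end{proof}

\section{Known Theorems}

The first two theorems can be found in \cite{EHMR} and \cite{Jech}.

\begin{theorem}\label{classical}
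Let $\mu$ be an infinite cardinal.
\begin{enumerate}
\item (Erd\H{o}s--Rado) $\beth_5(\mu)^+\rightarrow(\mu^+)^6_\mu$.
\item (Erd\H{o}s--Dushnik--Miller) $\mu\rightarrow(\mu,\omega)^2$.
\item There is no lexicographically monotone sequence of $\mu^+$ distinct functions from $\mu$ to $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Easton]\label{easton}
Assume GCH. Let $F$ be a non-decreasing cardinal-valued function on the infinite regular $\kappa\le\aleph_{\omega+1}$, with $\operatorname{cf}F(\kappa)>\kappa$. The full product of the forcings $\Add(\kappa,F(\kappa))$ preserves cofinalities and forces $2^\kappa=F(\kappa)$. For each $n$, the product of the factors above $\aleph_n$ adds no $\aleph_n$-sequences, and in the resulting model the product of the other factors is $\aleph_{n+1}$-c.c. In particular, every subset of $V$ of size $\aleph_n$ in the full extension is contained in a set of size $\aleph_n$ from $V$.
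\end{theorem}

The last theorem is a form of the higher-dimensional $\Delta$-system lemma of Shelah \cite{Sh288}; see also \cite{DLM} and \cite{Zhang}. We include the proof of this form. For a triple $u$ of ordinals and $J\subset3$, let $u[J]$ consist of the elements of $u$ in the positions $J$.

\begin{theorem}\label{canonical}
Assume GCH and $\mu\ge\aleph_{\omega+2}$. Let $\tau:[\mu^{+6}]^3\rightarrow\mu$, and let $\F$ be a family of at most $\aleph_{\omega+1}$ functions on $[\mu^{+6}]^3$. There is $E\subset\mu^{+6}$ of order type $\mu^+$ such that $\tau$ is constant on $[E]^3$ and each $h\in\F$ satisfies
\[h(u)=w_h(u[J_h])\qquad(u\in[E]^3)\]
for some $J_h\subset3$ and some injective function $w_h$ on $[E]^{|J_h|}$. Any two of the $w_h$ are equal or have disjoint ranges.
\end{theorem}
\begin{proof}
By theorem \ref{classical}(1) there is $E_1$ of type $\mu^+$ on which $\tau$ is constant and the truth of each equation $h(u)=h'(u')$ depends only on the relative position of $u$ and $u'$. Let $E$ consist of the elements of $E_1$ with non-zero limit index. Let $J_h$ be the set of positions at which moving that entry alone, without changing the order, changes $h$. Two triples with the same entries in $J_h$ can be moved to their coordinatewise maximum one entry at a time, starting from the top. So $h(u)=w_h(u[J_h])$ for some function $w_h$.

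Suppose $w_h(v)=w_{h'}(v')$ with $v,v'\subset E$. Complete $v$ and $v'$ to triples $u$ and $u'$ with $u[J_h]=v$ and $u'[J_{h'}]=v'$, using points of $E_1\setminus E$. If $x\in v\setminus v'$, we can lower $x$ in $u$ without changing the relative position of $u$ and $u'$. This preserves $h(u)$, contrary to the definition of $J_h$. By symmetry $v=v'$. Then $w_h=w_{h'}$ on $[E]^{|v|}$, since any other subset of $E$ of this size can be completed in the same pattern.
\end{proof}

\section{First Differences}

\begin{theorem}\label{negative}
In the extension of theorem \ref{easton}, if $F(\aleph_k)>\aleph_\omega$ for some $k$, then $\wk\not\rightarrow(\aleph_\omega,4)^3$.
\end{theorem}

We fix notation and prove two lemmas before defining the coloring. Put $\theta=\aleph_k$ and $\Theta=\aleph_{\omega+1}$. Let $T$ be the set of binary sequences of length $<\Theta$ that lie in $V$. Since $|T|=\Theta\le F(\theta)$, we may regard the members of $T$ as coordinates of $\Add(\theta,F(\theta))$. This factor then adds a function $b:T\rightarrow2$.

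Work in the extension. The sets $A_n={}^{\omega_n}2$ will be called \emph{blocks}. Their union $A$ has size $\wk$. Well-order it so that $A_n$ precedes $A_{n+1}$. The last factor adds $F(\Theta)\ge|A|$ distinct functions from $\Theta$ to $2$, whose proper initial segments lie in $T$. Assign distinct such functions $g_x$ to the points $x\in A$, and let $f:[A]^2\rightarrow\Theta$ be their first-difference function.

\begin{lemma}\label{splitting}
Let $B\subset A$ have size $\theta$. For all but $\theta$ many $\zeta<\Theta$ above the values of $f$ on $[B]^2$, the function $x\mapsto b(g_x\res\zeta)$ takes both values on $B$.
\end{lemma}
\begin{proof}
By the chain condition in theorem \ref{easton}, the set $\{g_x:x\in B\}$ lies in the model $V'$ generated by the other factors together with a set $S$ of $\theta$ coordinates of $\Add(\theta,F(\theta))$. Let $\zeta$ be above the values of $f$ on $[B]^2$, and such that $S$ contains no member of $T$ of length $\zeta$. Then $\{g_x\res\zeta:x\in B\}$ is a set of $\theta$ coordinates which lies in $V'$ and is disjoint from $S$. The remaining coordinates are generic over $V'$ for conditions of size $<\theta$. So $b$ is not constant on this set.
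\end{proof}

\begin{lemma}\label{combs}
Let $\sigma=\aleph_n$ with $n\ge1$. Every $H\subset A$ of size $\sigma^+$ contains a comb of length $\sigma$.
\end{lemma}
\begin{proof}
For $y\in H$, let $\zeta^y_0<\zeta^y_1<\cdots$ list the values $f(y,z)$, $z\in H\setminus\{y\}$. If $\xi<\sigma$ and this list has length at least $\xi$, put
\[s^y_\xi=\bigcup_{\eta<\xi}g_y\res(\zeta_\eta^y+1)\in T.\]
If the list has length exactly $\xi$, then $y$ is the only member of $H$ whose function extends $s^y_\xi$. Otherwise $\zeta^y_\xi$ is the first place where two such functions differ, so there are just two possibilities for $s^y_{\xi+1}$ once $s^y_\xi$ is given.

We prove by induction on $\xi<\sigma$ that there are at most $\sigma$ sequences $s^y_\xi$. The successor step was just explained. For limit $\xi$, cover the set of all $s^y_\eta$, $\eta<\xi$, by a set $Q\in V$ of size $\sigma$. Each $s^y_\xi$ lies in $V$, is the union of its proper initial segments in $Q$, and has length of cofinality $<\sigma$. So in $V$ it is the union of fewer than $\sigma$ members of $Q$. By GCH in $V$ there are at most $\sigma$ such unions.

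It follows that some $z\in H$ has a list of length at least $\sigma$. Choose $y_\xi\in H$ with $f(y_\xi,z)=\zeta^z_\xi$ for $\xi<\sigma$. By property \ref{law}, $f(y_\xi,y_\eta)=\zeta^z_\xi$ for $\xi<\eta$. An increasing subsequence of length $\sigma$ is the required comb.
\end{proof}

\begin{definition}
For $x<y$ in the same block, let $\beta(x,y)=1$ if $x$ precedes $y$ lexicographically, and $\beta(x,y)=0$ otherwise. For $x<y<z$ in $A$, let $d(x,y,z)=1$ in the following two cases, and $d(x,y,z)=0$ in all others.
\begin{enumerate}[(i)]
\item All three points lie in one block, $f(x,y)=f(x,z)$ and $\beta(x,y)\ne\beta(x,z)$.
\item The points $y,z$ lie in one block, $x$ lies in an earlier block, and $\beta(y,z)=b(g_x\res f(y,z))$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of theorem \ref{negative}]
Suppose that $w<x<y<z$ form a $1$-homogeneous set. In a triple of color $1$ the last two points share a block, so $x,y,z$ lie in one block. If $w$ lies there too, then (i) makes $\beta(w,x)$, $\beta(w,y)$ and $\beta(w,z)$ pairwise different, which is impossible. Otherwise (i) for $x,y,z$ gives $f(x,y)=f(x,z)$, and (ii) gives
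\[\beta(x,y)=b(g_w\res f(x,y))=b(g_w\res f(x,z))=\beta(x,z),\]
contrary to (i).

Now suppose that $H$ is $0$-homogeneous of size $\aleph_\omega$. If $H\cap A_n$ had size $\aleph_\omega$, it would contain a comb $\langle y_\xi\rangle$ of length $\aleph_{n+1}$. By (i), $\beta(y_\xi,y_\eta)$ would not depend on $\eta>\xi$. A subsequence of length $\aleph_{n+1}$ would then be lexicographically monotone, contrary to theorem \ref{classical}(3).

Hence $|H\cap A_n|\ge\theta^{++}$ for infinitely many $n$. For each such $n$ choose a comb $\langle y^n_\xi:\xi<\theta^+\rangle$ in $H\cap A_n$, with levels $\zeta^n_\xi$. Put $\delta_n=\sup_\xi\zeta^n_\xi$. Since the ordinals are well-ordered, there are $n<m$ with $\delta_n\le\delta_m$.

Let $B=\{y^n_\xi:\xi<\theta\}$. The values of $f$ on $[B]^2$ are below $\zeta^n_\theta<\delta_m$, and $\theta^+$ of the levels $\zeta^m_\xi$ exceed $\zeta^n_\theta$. By lemma \ref{splitting}, there are $\xi$ and $x\in B$ such that
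\[b(g_x\res\zeta_\xi^m)=\beta(y^m_\xi,y^m_{\xi+1}).\]
Then $d(x,y^m_\xi,y^m_{\xi+1})=1$ by (ii), a contradiction.
\end{proof}

\section{The Positive Relation}

\begin{theorem}\label{positive}
In the model $V[G]$ of theorem \ref{model}, $\wk\rightarrow(\aleph_\omega,4)^3$.
\end{theorem}

The proof needs two lemmas. A triple of color $1$ has three pairs, and any fourth point forms a triple of color $0$ with at least one of them. Lemma \ref{popular} will produce a large $0$-homogeneous set imitating each of the three pairs. Lemma \ref{mixing} will allow us to choose these three sets so that later points cannot distinguish them.

The first lemma is a theorem of ZFC, proved in the same way as the unbalanced Erd\H{o}s--Rado theorem.

\begin{lemma}\label{popular}
Let $\sigma$ be infinite and $|U|=(2^\sigma)^+$. Let $d:[U]^3\rightarrow2$ have no $1$-homogeneous set of size $4$, and let $\G$ be a family of at most $\sigma$ graphs on $U$. There is $U'\subset U$ of size $|U|$ such that every $\Gamma\in\G$ with an edge in $U'$ has a $0$-homogeneous clique of size $\sigma$ in $U$.
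\end{lemma}
\begin{proof}
Take $U=(2^\sigma)^+$. Call $\Gamma\in\G$ \emph{bad} if it has no such clique. For bad $\Gamma$ and $\delta\in U$ of cofinality $\sigma^+$, choose a maximal $Z(\Gamma,\delta)\subset\delta$ such that $Z(\Gamma,\delta)\cup\{\delta\}$ is a clique of $\Gamma$ and
\[d(x,y,z)=d(x,y,\delta)\quad\text{for all }x<y<z\text{ in }Z(\Gamma,\delta).\]
On this set the pair coloring $d(x,y,\delta)$ has no triangle of color $1$. So $|Z(\Gamma,\delta)|<\sigma$, by theorem \ref{classical}(2) and the badness of $\Gamma$.

By Fodor's lemma and counting, there is a stationary $U'$ on which neither the sets $Z(\Gamma,\delta)$ nor the values $d(x,y,\delta)$ on them depend on $\delta$. If $\delta'<\delta$ in $U'$ formed an edge of a bad $\Gamma$, then $\delta'$ could be added to $Z(\Gamma,\delta)$. This contradicts maximality.
\end{proof}

\begin{lemma}\label{mixing}
In $V[G]$, let $N\ge1$, $\sigma=\sigma_N$ and $c:[\chi_N]^3\rightarrow\mathcal P(\sigma)$. Call $H$ an \emph{$\alpha$-set} if $|H|=\sigma$ and $\alpha\in c(u)$ for all $u\in[H]^3$. There are $U,P\subset\chi_N$, with $|U|=(2^\sigma)^+$ and $|P|=\sigma$, that have the following property.

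Suppose that $U$ contains an $\alpha_i$-set for each $i<3$. Then, whenever $P$ is colored with $\aleph_1$ colors, a single color class contains an $\alpha_i$-set for each $i<3$.
\end{lemma}
\begin{proof}
Put $\mu=\chi_{N-1}$. Then $\chi_N=\mu^{+6}$, and $2^\sigma=\mu$ in $V[G]$.

We begin in $V$, with a name $\dot c$. For each triple $u$, let $S(u)\subset X$ be a set of size $\aleph_{\omega+1}$ that contains the supports of maximal antichains deciding the statements $\alpha\in\dot c(u)$. Enumerate it without repetition as $\langle h_\epsilon(u):\epsilon<\aleph_{\omega+1}\rangle$. Let $\tau(u)$ record
\begin{itemize}
\item for each $\epsilon$, the $n$ with $h_\epsilon(u)\in X_n$, and also $h_\epsilon(u)$ itself if $n<N$, and
\item in terms of the enumeration, which conditions in $\PP\res S(u)$ force $\alpha\in\dot c(u)$ and which force $\alpha\notin\dot c(u)$, for each $\alpha$.
\end{itemize}
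There are at most $\mu$ possible records. Apply theorem \ref{canonical} to $\tau$ and the $h_\epsilon$ to get $E$.

Let $R$ be the set of values of those $h_\epsilon$ that are constant on $[E]^3$. For $v\subset E$ with $1\le|v|\le3$, let $W(v)$ be the set of all $w_h(v)$ with $|J_h|=|v|$. The sets $W(v)$ are pairwise disjoint subsets of $X_{\ge N}\setminus R$. For each $n$, the functions $w_h$ identify all the $\PP\res W(v)$, $|v|=n$, with one forcing $\UU_n$ of size $\le\aleph_{\omega+1}$. Write $q_v\in\UU_{|v|}$ for the copy of $q\res W(v)$, and $G_v\subset\UU_{|v|}$ for the copy of $G\res W(v)$. We write $x$ for $\{x\}$ in subscripts.

Now work in $V[G]$. We will use the following remark.
\begin{enumerate}
\item[$(\dagger)$] Any $\sigma$ members of $G\res X_{\ge N}$ have a common extension in it.
\end{enumerate}
Indeed, they are covered by a family of size $\sigma$ from $V$. By lemma \ref{basic}(3), densely many conditions extend or are incompatible with each member of that family.

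\begin{claim}\label{continuity}
If $F\in V$ is a subset of $E$ of size $\le\sigma$, then all sufficiently strong $q\in G$ have the following property. Let $u\in[F]^3$ and $u'\in[E]^3$, and let $v\mapsto v'$ be induced by the order isomorphism from $u$ to $u'$. If $q_v\in G_{v'}$ for all non-empty $v\subset u$, then $c(u')=c(u)$.
\end{claim}
\begin{proof}
By lemma \ref{reduction} there is $q\in G$ such that each statement $\alpha\in\dot c(u)$, $u\in[F]^3$, is decided by a local extension $s\in G$ of $q$. By lemma \ref{basic}(1), $s\res S(u)$ already decides it. Transfer $s\res S(u)$ to $S(u')$ by the map $h_\epsilon(u)\mapsto h_\epsilon(u')$. Since $\tau(u)=\tau(u')$, the resulting condition decides $\alpha\in\dot c(u')$ in the same way. It agrees with $s$ on $R\cap S(u)$. Since $s_v=q_v\in G_{v'}$, its restriction to each $W(v')$ is in $G$. So it belongs to $G$. The property passes to stronger members of $G$.
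\end{proof}

For $a\in\UU_1$ put $U_a=\{x\in E:a\in G_x\}$. By density, $U_a$ meets every subset of $E$ of size $\aleph_{\omega+1}$ from $V$. In particular $|U_a|=\mu^+$. Say that $a$ is \emph{$\alpha$-free} if $U_a$ contains no $\alpha$-set. The set $D_\alpha$ of conditions which are $\alpha$-free or have no $\alpha$-free extension is open dense in $\UU_1$.

The sequence $\langle D_\alpha:\alpha<\sigma\rangle$ lies in $V[G\res S]$ for some $S\in V$ of size $\le\aleph_{\omega+1}$. Take $x\in E$ with $W(\{x\})\cap S=\emptyset$. Then $G_x$ is generic over $V[G\res S]$, so it meets every $D_\alpha$. By $(\dagger)$ there is $a^*\in\bigcap_\alpha D_\alpha$. Put $U=U_{a^*}$. Call $\alpha$ \emph{present} if $U$ contains an $\alpha$-set. In that case $U_a$ contains an $\alpha$-set for every $a\le a^*$.

Let $E^0=E$, and let $E^{r+1}$ consist of those $x\in E^r$ for which the order type of $E^r\cap x$ has cofinality $\aleph_{\omega+1}$. These sets are in $V$ and have size $\mu^+$. Say that $y\notin F$ is a \emph{twin} of $x\notin F$ over $F$ if $c(t\cup\{y\})=c(t\cup\{x\})$ for all $t\in[F]^2$.

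\begin{claim}\label{twins}
Let $\alpha$ be present, $x\in U\cap E^{r+1}$, and $F\subset E\setminus\{x\}$ of size $\le\sigma$. Then $U\cap E^r$ contains an $\alpha$-set of twins of $x$ over $F$.
\end{claim}
\begin{proof}
By covering we may assume $F\in V$. Take $q\in G$ as in claim \ref{continuity} for $F\cup\{x\}$, with $q_x\le a^*$. Choose an $\alpha$-set $H\subset U_{q_x}$ and cover it by $H^+\subset E$ of size $\sigma$ from $V$. Take $p\in G$ as in claim \ref{continuity} for $H^+$. By $(\dagger)$ we may assume $p_y\le q_x$ for all $y\in H$.

Let $J$ be the set of points of $E^r$ that are below $x$ and above all points of $F\cap x$. It has size at least $\aleph_{\omega+1}$. We assert that there is an increasing map $y\mapsto y'$ from $H^+$ into $J$ such that
\begin{align*}
p_v&\in G_{v'}&&\text{for }v\subset H^+,\ 1\le|v|\le3,\\
q_{t\cup\{x\}}&\in G_{t\cup\{y'\}}&&\text{for }y\in H^+,\ t\subset F,\ 1\le|t|\le2.
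\end{align*}
This is a density argument, since all the data are in $V$. The support of a given condition meets $W(v)$ for at most $\aleph_\omega$ sets $v$. Choose the points $y'$ outside these sets and apply lemma \ref{basic}(2).

By the choice of $p$, the image of $H$ is an $\alpha$-set. For $y\in H$ we have $q_x\in G_{y'}$, because $p_y\le q_x$. So $y'\in U$, and by the choice of $q$, the point $y'$ is a twin of $x$ over $F$.
\end{proof}

Let $\alpha$ be present and let $H\subset U\cap E^{r+1}$ have size $\le\sigma$. Go through the points $x\in H$ in a sequence of length $\le\sigma$. Use claim \ref{twins} to choose an $\alpha$-set $H_x\subset U\cap E^r$ of twins of $x$ over $H\setminus\{x\}$ and all the sets chosen earlier. Replacing points one at a time, the most recently chosen first, we get
\[c(\{x',y',z'\})=c(\{x,y,z\})\]
for distinct $x,y,z\in H$ and $x'\in H_x$, $y'\in H_y$, $z'\in H_z$.

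Given present $\alpha_0,\alpha_1,\alpha_2$, perform this substitution three times, starting from one point of $U\cap E^3$. We get an $\alpha_0$-set $H$, then $\alpha_1$-sets $H_y$ for $y\in H$, and then $\alpha_2$-sets $H_z$ for $z\in\bigcup_yH_y$. Let $P$ be a set of size $\sigma$ containing the sets $H_z$ for all triples of present indices.

Color $P$ with $\aleph_1$ colors, and recall that $\sigma>\aleph_1$ is regular. Label each $z$ with a color taken $\sigma$ times on $H_z$. Label each $y$ with a label taken $\sigma$ times on $H_y$. Let $\gamma$ be a label taken $\sigma$ times on $H$. The points of color $\gamma$ in one $H_z$ with label $\gamma$ form an $\alpha_2$-set. Fix $y$ with label $\gamma$, and choose a point of color $\gamma$ in $H_z$ for each $z\in H_y$ with label $\gamma$. This gives an $\alpha_1$-set. Choosing one such point for each $y$ with label $\gamma$ gives an $\alpha_0$-set.
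\end{proof}

\begin{proof}[Proof of theorem \ref{positive}]
Work in $V[G]$, where $\wk=\sup_m\chi_m$. Suppose that $d:[\wk]^3\rightarrow2$ has no $1$-homogeneous set of size $4$ and no $0$-homogeneous set of size $\aleph_\omega$.

The first step is as in Shelah's canonization \cite{Sh40}. Let $A_m=\chi_{m+1}\setminus\chi_m$. There are $\chi_m$ sets $Z\subset\chi_m$ of size $\le\sigma_m$. Each of them splits $A_m$ into at most $\chi_m$ classes, according to the values $d(x,x',y)$ for $x,x'\in Z$. Since $\chi_{m+1}$ is regular, we can fix $a_m\in A_m$ whose class has size $\chi_{m+1}$ for every such $Z$.

\emph{Step I.} By recursion on $m$ we choose sets $P_m\subset Y_m\subset A_m$ with $|P_m|=\sigma_{m+1}$, a family $\X_m$ of subsets of $P_m$, and a triple $\tau_m\subset Y_m$. Put $P_{<m}=\bigcup_{n<m}P_n$. Let $Y_m$ be a set of size $\chi_{m+1}$ such that
\begin{enumerate}[(a)]
\item $d(x,x',y)=d(x,x',a_m)$ for all $x,x'\in P_{<m}$ and $y\in Y_m$, and
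\item for $x\in P_{<m}$ and $l>m$, the value $d(x,y,a_l)$ does not depend on $y\in Y_m$.
\end{enumerate}

Let $\G_m$ consist of the graphs on $Y_m$ obtained as follows. Prescribe the value of $d(y,y',a_l)$ for every $l>m$. For each of finitely many $H\in\bigcup_{n<m}\X_n$, prescribe a constant value for $d(x,y,y')$, $x\in H$. The edges are the pairs $\{y,y'\}$ that obey these prescriptions. Since $2^{\aleph_0}=\aleph_1$, we have $|\G_m|\le\sigma_{m+1}$.

Apply lemma \ref{mixing} with $N=m+1$ to $Y_m$ in place of $\chi_N$, where $c(u)$ is the set of indices of those graphs in $\G_m$ in which $u$ is a triangle with $d(u)=0$. This gives $U$ and $P_m$. Lemma \ref{popular} gives $U'\subset U$ of size greater than $\aleph_\omega$. It is not $0$-homogeneous, so it contains a triple $\tau_m$ with $d(\tau_m)=1$. Let $\pi^m_0,\pi^m_1,\pi^m_2$ be the pairs in $\tau_m$. Let $\X_m$ be the family given by theorem \ref{model}(3) for $P_m$. Together these choices yield:
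\begin{enumerate}
\item[(c)] Suppose $\pi^m_i\in\Gamma_i\in\G_m$ for $i<3$, and $P_m$ is colored with $\aleph_1$ colors. Then a single color class contains sets $H_0,H_1,H_2\in\X_m$, each of size $\sigma_m$, such that $H_i$ is a $0$-homogeneous clique of $\Gamma_i$.
\end{enumerate}

\emph{Step II.} Color each $x\in P_n$ by the list of the following values: $d(\{x\}\cup\pi^m_i)$ for $m>n$ and $i<3$, and $d(x,y,a_l)$ for $n<m<l$ and $y\in Y_m$. By (b) this is a countable list, so there are $\aleph_1$ colors.

By recursion on $m$ we choose $H^m_0,H^m_1,H^m_2\in\X_m$ within one color class of $P_m$. Let $\Gamma^m_i$ consist of the pairs from $Y_m$ which give the same value of $d$ as $\pi^m_i$ with each $a_l$, $l>m$, and with each point of the sets $H^n_j$, $n<m$, $j<3$. These sets are monochromatic, so $\pi^m_i\in\Gamma_i^m\in\G_m$. Now choose the $H^m_i$ by (c).

Put $H^m=H^m_0\cup H_1^m\cup H^m_2$. For $n<m<l$ the following values are independent of the points chosen.
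\begin{itemize}
\item $L_i(n,m)=d(x,x',y)$ for $x,x'\in H^n_i$ and $y\in H^m$. By (a) and the definition of $\Gamma^n_i$, it equals $d(\pi^n_i\cup\{a_m\})$.
\item $R_i(n,m)=d(x,y,y')$ for $x\in H^n$ and $y,y'\in H^m_i$. It equals $d(\{x\}\cup\pi^m_i)$, which is determined by the color of $x$.
\item $C(n,m,l)=d(x,y,z)$ for $x\in H^n$, $y\in H^m$ and $z\in H^l$. By (a) it equals $d(x,y,a_l)$, which is determined by the color of $x$.
\end{itemize}

\emph{Step III.} By Ramsey's theorem there is an infinite $M\subset\omega$ on which these seven functions are constant. Denote their values by $L_i$, $R_i$ and $C$. We apply the absence of $1$-homogeneous sets of size $4$ to four configurations, with indices $n<m$ from $M$.
\begin{itemize}
\item Points from four different sets $H^m$ show that $C=0$.
\item The set $\tau_n\cup\{a_m\}$ shows that $L_i=0$ for some $i$.
\item The set $\{x\}\cup\tau_m$, for $x\in H^n$, shows that $R_i=0$ for some $i$.
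\item Two points of $H^n_i$ and two points of $H^m_j$ show that $L_i=0$ or $R_j=0$, for all $i$ and $j$.
\end{itemize}
By the last item, either all $L_i$ are $0$ or all $R_j$ are $0$. In both cases there is $i$ with $L_i=R_i=0$. Then $\bigcup_{m\in M}H^m_i$ is $0$-homogeneous and has size $\aleph_\omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
For the first model apply theorem \ref{negative} with $F(\aleph_0)=\aleph_1$, $F(\aleph_{2n+1})=F(\aleph_{2n+2})=\chi_n$ and $F(\aleph_{\omega+1})=\aleph_{\omega+\omega+1}$. For the second use theorems \ref{model} and \ref{positive}. Both models satisfy (H).
\end{proof}

\section{Open problems}

The proofs leave the following questions unanswered.
\begin{enumerate}
\item Is $\wk\rightarrow(\aleph_\omega,4)^3$ consistent with $2^{\aleph_0}>\aleph_\omega$? Steps I and II of theorem \ref{positive} use that the continuum is small.
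\item Is it consistent with $2^{\aleph_n}=\aleph_{\omega+n}$ for all $n\ge1$? Lemma \ref{mixing} uses gaps between the powers.
\item Is $2^{<\kappa}\rightarrow(\kappa,4)^3$ consistent for a singular $\kappa$ of uncountable cofinality?
\end{enumerate}

\end{document}
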